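# Fluctuations in the gaps and in the dilates of lattice polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the gap vectors of very ample lattice polytopes: every finitely supported sequence of non-negative integers that starts with $0$ occurs, in a dimension that is linear in its length. Already in dimension three the gap vector can follow any finite pattern of rises, falls and ties. We also study the set of all $k$ for which $kP$ has the integer decomposition property. We determine its possible initial segments, and we determine the possible sets that contain $2$.

This paper takes up two realization problems that arise from the work of Beck, Delgado, Gubeladze and Michałek [3] and of Cox, Haase, Hibi and Higashitani [6]. Let $P$ be a lattice polytope. A lattice point of $kP$ that is not a sum of $k$ lattice points of $P$ is a *gap* of degree $k$, and $\gamma_k(P)$ is the number of these gaps. The polytope has the *integer decomposition property* (IDP) if it has no gaps, and it is *very ample* if it has finitely many. For very ample $P$, the *gap vector* $(\gamma_1(P),\gamma_2(P),\ldots)$ is the Hilbert function of the Hartshorne–Rao module $\bigoplus_k H^1(\mathcal I_X(k))$ of the toric variety $X$ embedded by $P$.

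The first problem is to find all gap vectors. Bruns and Gubeladze [4] gave very ample polytopes that have gaps, and Higashitani [9] showed that the total number of gaps is arbitrary in every dimension from three on. It was conjectured in [3] that gap vectors have no internal zeros, and that they are unimodal when the facets have the IDP. Lasoń and Michałek [10] disproved both conjectures. They also constructed polytopes whose gaps all lie in one prescribed degree. To our knowledge the possible gap vectors had not been characterized.

We prove in Theorem 9 that the only restriction is the trivial one, $\gamma_1=0$. Every vector $(0,g_2,\ldots,g_m)$ of non-negative integers is the gap vector of a very ample polytope of dimension at most $3m-3$. Some of these vectors need dimension at least $m+1$, so the bound is optimal up to a factor of three.

Three is the smallest dimension with gaps, and there the facets always have the IDP. We prove in Theorem 13 that for arbitrary integers $c_2,\ldots,c_m$ there is a very ample three-dimensional polytope with
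$$\gamma_k=A+Bc_k\qquad(k=2,\ldots,m)$$
for some positive integers $A,B$. So the number of strict local maxima is unbounded in this one dimension. Comparable statements for powers of monomial ideals concern depth [2, 8] and numbers of generators [1].

The second problem, raised in [6], is to determine for which $k$ the dilate $kP$ has the IDP. Write $S(P)$ for the set of these $k$. It is cofinite and closed under taking multiples. By [10] it can contain $2$ and $3$ but not $5$.

Theorem 15 shows that closure under multiples is the only restriction on any initial segment of $S(P)$. The whole set is subject to further restrictions. For example, if $kP$ has the IDP for every $k$ that does not divide $15$, then $15P$ has it too. Theorem 16 identifies the additional condition and characterizes all sets $S(P)$ that contain $2$. We do not have a characterization of the sets that do not contain $2$.

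Our polytopes are obtained by placing a segment over each lattice point of a base polytope. These segmental fibrations were studied in [3]. The idea of using the edge polytope of an even cycle as the base is from [10], and so is the use of products to combine examples. What we add is a graph in which cycles of all even lengths produce gaps independently, and a three-dimensional family whose gaps are governed by an arbitrary non-decreasing convex sequence.

## 1 Two families of polytopes

**Definition 1.** Let $P\subseteq\mathbb R^N$ be a polytope with vertices in $\mathbb Z^N$. A *point of degree* $k$ is an element of $kP\cap\mathbb Z^N$, considered together with the number $k$. A point $x$ of degree $i$ is a *summand* of a point $z$ of degree $k\ge i$ if $z-x$ is a point of degree $k-i$.

Thus $k\in S(P)$ if and only if, for all $j\geq 2$, every point of degree $jk$ is a sum of $j$ points of degree $k$. A *proper divisor* of $t$ is a positive divisor smaller than $t$. We write $x_+=\max\{x,0\}$.

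**Definition 2.** Let $m\ge2$, let $g=(g_2,\ldots,g_m)$ consist of non-negative integers, and set $L=\max\{1,g_2,\ldots,g_m\}$. Let $G_m$ be the graph with vertices $v_1,\ldots,v_{2m-1},w_2,\ldots,w_m$ and edges
$$v_iv_{i+1}\quad(1\le i\le 2m-2),\qquad v_1w_j,\ \ w_jv_{2j-1}\quad(2\le j\le m).$$
We give the edge $v_1w_j$ the height
$$h(v_1w_j)=jL+1+g_j,$$
and all other edges the height $0$. For an edge $e$, let $\partial e\in\mathbb Z^{3m-2}$ be the indicator vector of its two endpoints. We define
$$\operatorname{Cyc}(g)=\operatorname{conv}\{(\partial e,h(e)),\ (\partial e,h(e)+L): e\text{ an edge of }G_m\}.$$
We write $Z_j$ for the cycle $v_1,v_2,\ldots,v_{2j-1},w_j$, and $u_j$ for the indicator vector of its $2j$ vertices.

The graph $G_m$ is bipartite, with one class consisting of the $v_i$ with $i$ odd. The coordinates of $\partial e$ add up to $1$ on each class, so $\dim\operatorname{Cyc}(g)\le 3m-3$. Each $Z_j$ is an induced subgraph.

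Removing $v_1$ from $G_m$ leaves a tree. Hence every cycle passes through $v_1$ and is determined by its two edges there. The cycles other than the $Z_j$ are therefore
$$Z_{i,j}:\quad v_1,\ w_i,\ v_{2i-1},\ v_{2i},\ \ldots,\ v_{2j-1},\ w_j\qquad(2\le i<j\le m),$$
and $Z_{i,j}$ has $2(j-i+2)$ edges.

**Definition 3.** Let $L$ and $N$ be positive integers. Let $q=(q_0,\ldots,q_N)$ be a sequence of non-negative integers that is non-decreasing and convex, that is,
$$0\le q_1-q_0\le q_2-q_1\le\cdots\le q_N-q_{N-1}.$$
Let $\tilde q:[0,N]\to\mathbb R$ be its piecewise linear interpolation, and set $\Lambda=2q_N+2$. We define the lattice polygons
$$F=[0,1]\times[0,L],\qquad C=\{(x,y):0\le x\le N,\ \ \Lambda x+\tilde q(x)+1\le y\le\Lambda(x+1)\},$$
and the three-dimensional lattice polytope
$$\operatorname{Cay}(q,L)=\operatorname{conv}\big(F\times\{0\}\ \cup\ C\times\{1\}\big).$$

## 2 Lemmas

We start with a known result.

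**Lemma 4** (Ewald and Wessels [7]; Bruns, Gubeladze and Trung [5]). *Let $P$ be a lattice polytope and let $k\ge\max\{1,\dim P-1\}$. Then every point of degree $k+1$ is the sum of a point of degree $k$ and a point of degree $1$. In particular, lattice polygons have the IDP.*

**Lemma 5.** *Let $P$ and $Q$ be lattice polytopes.*

1. *The set $S(P)$ is cofinite and closed under taking multiples.*
2. *$S(P\times Q)=S(P)\cap S(Q)$.*

*Proof.* (1) Let $k\ge\max\{1,\dim P-1\}$. By Lemma 4, a point of degree $jk$ is the sum of one point of degree $k$ and $(j-1)k$ points of degree $1$. Grouping the latter shows that $k\in S(P)$. Closure under multiples also follows by grouping summands.

(2) A point of degree $t$ for $P\times Q$ is an arbitrary pair of points of degree $t$ for $P$ and for $Q$. It is a sum of points of degree $k$ if and only if both of its entries are. $\square$

A *weighting* of a graph is a function $f$ from its edges to the non-negative real numbers. Its *total weight* is $\sum_e f(e)$, and we set $\partial f=\sum_e f(e)\,\partial e$.

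The edges of an even cycle fall alternately into two halves. To *switch* an integer weighting along the cycle is to subtract $1$ on one half and add $1$ on the other, provided that the result is non-negative. A switch does not change $\partial f$. The following lemma is standard.

**Lemma 6.** *Let $G$ be a bipartite graph and $u$ an integer vector indexed by its vertices.*

1. *The polytope of all weightings $f$ with $\partial f=u$ has integer vertices.*
2. *Any two integer weightings with $\partial f=u$ are joined by a sequence of switches.*

*Proof.* Part (1) holds because the incidence matrix of a bipartite graph is totally unimodular [11, Chapter 19].

For (2), let $f\neq f'$ be two such weightings. Call an edge positive if $f>f'$ on it, and negative if $f<f'$ on it. The values of $f-f'$ add up to $0$ at each vertex, so a vertex meets a positive edge if and only if it meets a negative one.

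We may therefore walk along positive and negative edges alternately until a vertex repeats. This gives a cycle. It is even, so its two halves are its positive edges and its negative edges. Since $f\ge1$ on the positive edges, we can switch $f$ by subtracting $1$ there. This decreases $\sum_e|f(e)-f'(e)|$, and induction finishes the proof. $\square$

**Lemma 7.** *Let $c_1,\ldots,c_m$ be integers. There exist $M>m$, integers $n_1\ge n_2\ge\cdots\ge n_M\ge1$, and positive integers $A,B$ such that*
$$a\sum_{j=a}^M n_j\left(j-a+\tfrac12\right)=A+Bc_a\qquad\text{for }a=1,\ldots,m.$$

*Proof.* The real numbers
$$\nu_j=2\int_0^1 t^{j-1}\,\frac{(1-t)^2}{1+t}\,dt\qquad(j\ge1)$$
are positive and strictly decreasing. For $0\le t<1$,
$$\sum_{j\ge a}\left(j-a+\tfrac12\right)t^{j-1}=t^{a-1}\,\frac{1+t}{2(1-t)^2}.$$
By monotone convergence,
$$\sum_{j\ge a}\nu_j\left(j-a+\tfrac12\right)=\int_0^1t^{a-1}\,dt=\frac1a.$$

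Now consider the following system in the unknowns $x_1,\ldots,x_m$:
$$\sum_{j=a}^m x_j\left(j-a+\tfrac12\right)+T_a=\frac{1+\varepsilon c_a}{a}\qquad(a=1,\ldots,m).$$
It is triangular with diagonal entries $\frac12$. So it has a unique solution, which depends continuously on $\varepsilon,T_1,\ldots,T_m$ and is rational when these are rational. For $\varepsilon=0$ and $T_a=\sum_{j>m}\nu_j(j-a+\frac12)$ the solution is $(\nu_1,\ldots,\nu_m)$.

Choose $M$ large, then rational numbers $x_{m+1}>\cdots>x_M>0$ close to $\nu_{m+1},\ldots,\nu_M$, and a small rational $\varepsilon>0$. Solve the system with
$$T_a=\sum_{j=m+1}^Mx_j\left(j-a+\tfrac12\right).$$
By continuity, $x_1,\ldots,x_{m+1}$ can be made as close to $\nu_1,\ldots,\nu_{m+1}$ as we wish. Hence we may assume that $x_1>\cdots>x_M>0$.

Let $A$ be a common denominator of $\varepsilon,x_1,\ldots,x_M$. Then $n_j=Ax_j$ and $B=A\varepsilon$ have the required properties. $\square$

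The last lemma provides a parity obstruction, in the spirit of the examples in [6].

**Lemma 8.** *For each $s\ge1$ there is a lattice simplex $\Delta_s$ such that $k\notin S(\Delta_s)$ if and only if $k$ is odd and $k\le s$.*

*Proof.* Let $e_1,\ldots,e_{4s}$ be the standard basis of $\mathbb R^{4s}$, and set
$$b_i=\tfrac12(e_{4i-3}+e_{4i-2}+e_{4i-1}+e_{4i})\qquad(i=1,\ldots,s).$$
Let $\Delta_s$ be the convex hull of the $e_j$, taken with respect to the lattice generated by all $e_j$ and $b_i$. A point of degree $t$ is a sum of distinct $b_i$, each of degree $2$, and of some $e_j$, each of degree $1$, with total degree $t$.

Consider a point of degree $jk$ with $j\ge2$. It is a sum of $j$ points of degree $k$ as soon as its $b_i$ can be distributed into $j$ groups of at most $\lfloor k/2\rfloor$ each, because the $e_j$ then complete each group to degree $k$. For even $k$ this is possible since there are at most $jk/2$ of the $b_i$. For odd $k>s$ it is possible since $j(k-1)/2\ge k-1\ge s$.

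For odd $k\le s$, consider the point $b_1+\cdots+b_k$ of degree $2k$. All coordinates of its summands are at most $\frac12$. So each summand is a sum of some $b_i$ and has even degree. Thus $k\notin S(\Delta_s)$. $\square$

## 3 Gap vectors

**Theorem 9.** *A sequence $(g_1,g_2,\ldots)$ of non-negative integers is the gap vector of a very ample lattice polytope if and only if $g_1=0$ and $g_k=0$ for all large $k$.*

*More precisely, the polytope $P=\operatorname{Cyc}(g_2,\ldots,g_m)$ has dimension at most $3m-3$, and*
$$\gamma_k(P)=\begin{cases}g_k,&\text{if }2\le k\le m;\\ 0,&\text{otherwise.}\end{cases}$$
*Furthermore, no gap of $P$ is a sum of two points of positive degrees.*

*Proof.* The two conditions are necessary by definition, and the dimension was bounded after Definition 2. It remains to describe the gaps of $P$.

For a weighting $f$ of $G_m$ set $h(f)=\sum_ef(e)h(e)$. Then $kP$ consists of the pairs $(\partial f,y)$ in which $f$ has total weight $k$ and $h(f)\le y\le h(f)+kL$.

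Fix an integer vector $u$ over which $kP$ has a point. Let $W$ be the set of integer weightings with $\partial f=u$. All of them have total weight $k$. By Lemma 6 (1), $W$ is not empty and the fiber of $kP$ over $u$ is the interval
$$\Big[\min_{f\in W}h(f),\ \max_{f\in W}h(f)+kL\Big].\tag{1}$$

For $k=1$, the set $W$ consists of a single edge. So the lattice points of $P$ are exactly the $(\partial e,y)$ with $y$ an integer in $[h(e),h(e)+L]$. For general $k$ it follows that the sums of $k$ lattice points of $P$ that lie over $u$ correspond to the integers in
$$\bigcup_{f\in W}\,[h(f),\ h(f)+kL].\tag{2}$$
The gaps over $u$ correspond to the integers in (1) that are not in (2).

First suppose that $2\le k\le m$ and $u=u_k$. Since $Z_k$ is an induced subgraph, $W$ consists of the two halves of $Z_k$. Their heights are $0$ and $kL+1+g_k$. So the missing integers are $kL+1,\ldots,kL+g_k$, and there are exactly $g_k$ gaps over $u_k$.

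In all other cases we claim that a switch within $W$ changes the height by at most $kL+1$. A switch along a cycle with $2\ell$ edges requires $k\ge\ell$. If $k=\ell$, then the weighting is one half of the cycle, and $u$ is the indicator vector of the cycle. Moreover, only edges at $v_1$ have non-zero height, and the two edges of a cycle at $v_1$ lie in different halves.

For a switch along $Z_j$ we thus have $k\ge j+1$, as the case $u=u_j$ has been excluded. The height changes by
$$jL+1+g_j\le(j+1)L+1\le kL+1.$$
For a switch along $Z_{i,j}$ we have $k\ge j-i+2$, and the height changes by
$$|(j-i)L+g_j-g_i|\le(j-i+1)L\le kL.$$
This proves the claim.

By the claim, two intervals in (2) whose weightings differ by a switch leave no integer between them. By Lemma 6 (2), the integers in (2) are then consecutive. They include both endpoints of (1), so there are no gaps over $u$. This proves the formula for $\gamma_k(P)$.

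Finally, suppose that a gap over $u_k$ is the sum of two points of positive degrees. They lie over non-negative vectors $u',u''$ that differ from $u_k$ and add up to $u_k$. For $j\ne k$, the $w_j$-coordinate of $u_j$ is $1$ and that of $u_k$ is $0$. So neither $u'$ nor $u''$ equals any $u_j$. Hence both points are sums of points of degree $1$, and so is their sum. This is a contradiction. $\square$

**Remark 10.** If $m\ge2$, $\gamma_{m-1}(P)=0$ and $\gamma_m(P)\ne0$, then Lemma 4 forces $\dim P\ge m+1$. So the dimension in Theorem 9 has to grow linearly with $m$. In particular, not all gap vectors occur in dimension three. The rest of this section shows that nevertheless all finite patterns of rises, falls and ties do.

**Proposition 11.** *Let $P=\operatorname{Cay}(q,L)$. For all $a\ge1$,*
$$\gamma_{a+1}(P)=a\sum_{i=1}^N(q_i-aL)_+.$$
*In particular, $P$ is very ample.*

*Proof.* Let $a,b\ge0$. The slice of $(a+b)P$ with last coordinate $b$ is $aF+bC$. The lattice points of $P$ are those of $F\times\{0\}$ and of $C\times\{1\}$, and both polygons have the IDP by Lemma 4. So a lattice point of this slice is a gap if and only if it is not in
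$$(aF\cap\mathbb Z^2)+(bC\cap\mathbb Z^2).\tag{3}$$
There are no gaps if $a=0$ or $b=0$, so let $a,b\ge1$.

The fiber of $bC$ over $x\in[0,bN]$ is $[\alpha(x),\beta(x)]$, where
$$\alpha(x)=\Lambda x+b\,\tilde q(x/b)+b,\qquad\beta(x)=\Lambda x+b\Lambda.$$
Both functions are increasing. Both take integer values at integers, because for $x=bi+r$ with $0\le i<N$ and $0\le r\le b$ we have $b\,\tilde q(x/b)=(b-r)q_i+rq_{i+1}$.

Fix an integer $x$ with $0\le x\le a+bN$, and set $x_0=\max\{0,x-a\}$ and $x_1=\min\{x,bN\}$. The fiber of $aF+bC$ over $x$ is $[\alpha(x_0),\ \beta(x_1)+aL]$. The fiber of (3) over $x$ consists of the integers in
$$\bigcup_{i=x_0}^{x_1}\,[\alpha(i),\ \beta(i)+aL].$$
Both endpoints of these intervals increase with $i$. So the gaps over $x$ are exactly the integers that lie strictly between two consecutive intervals. Between the intervals with indices $i-1$ and $i$ their number is
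$$\big(\alpha(i)-\beta(i-1)-aL-1\big)_+=\big(b\,\tilde q(i/b)-(b-1)(\Lambda-1)-aL\big)_+.$$

For $b\ge2$ this number is $0$, since
$$b\,\tilde q(i/b)\le bq_N\le(b-1)(2q_N+1)=(b-1)(\Lambda-1).$$
For $b=1$ it equals $(q_i-aL)_+$. Given $i\in\{1,\ldots,N\}$, both $i-1$ and $i$ lie in $[x_0,x_1]$ exactly for the $a$ values $x=i,\ldots,i+a-1$. Summing over $i$ and $x$ gives the formula. $\square$

**Example 12.** Take $L=1$ and $q=(2,2,2,2,2,6)$. Then $F$ is the unit square, and $C$ has vertices $(0,3)$, $(4,59)$, $(5,77)$, $(5,84)$, $(0,14)$. The polytope $\operatorname{Cay}(q,1)$ has nine vertices, and by Proposition 11 its gap vector is not unimodal:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|---|---|
| $\gamma_k$ | 0 | 9 | 8 | 9 | 8 | 5 | 0 |

**Theorem 13.** *For any integers $c_2,\ldots,c_m$ there exist a very ample three-dimensional lattice polytope $P$ and positive integers $A,B$ such that*
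$$\gamma_k(P)=A+Bc_k\qquad\text{for }k=2,\ldots,m.$$
*In particular, the relative order of $\gamma_2(P),\ldots,\gamma_m(P)$, including ties, can be prescribed arbitrarily, and the gap vector can have arbitrarily many strict local maxima.*

*Proof.* By Lemma 7 there are integers $n_1\ge\cdots\ge n_M\ge1$ and positive integers $A',B'$ with
$$a\sum_{j=a}^Mn_j\left(j-a+\tfrac12\right)=A'+B'c_{a+1}\qquad(a=1,\ldots,m-1).$$
Let $L$ be a positive common multiple of $2n_1,\ldots,2n_M$. For $j=1,\ldots,M$, call the integers
$$L\left(j+\frac{2t-1}{2n_j}\right),\qquad t=1,\ldots,n_j,$$
the $j$th block. They lie strictly between $jL$ and $(j+1)L$, and their mean is $(j+\frac12)L$. Let $q_1<\cdots<q_N$ list the members of all the blocks, and set $q_0=q_1$.

Consecutive members of the $j$th block differ by $L/n_j$. The step from the $j$th block to the next is $\frac12(L/n_j+L/n_{j+1})$, which lies between $L/n_j$ and $L/n_{j+1}$. Since the $n_j$ are non-increasing, the sequence $q$ is convex.

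Set $P=\operatorname{Cay}(q,L)$. The terms $q_i$ that exceed $aL$ are exactly those in the blocks $j\ge a$. So Proposition 11 gives, for $a=1,\ldots,m-1$,
$$\gamma_{a+1}(P)=La\sum_{j=a}^Mn_j\left(j-a+\tfrac12\right)=LA'+LB'c_{a+1}.$$
The theorem follows with $A=LA'$ and $B=LB'$. $\square$

## 4 Dilates

The following proposition can also be obtained by taking products of the polytopes in [10].

**Proposition 14.** *Let $T$ be a finite set of integers greater than $1$. There is a very ample lattice polytope $P$ such that $k\notin S(P)$ if and only if $k$ is a proper divisor of some element of $T$.*

*Proof.* Choose $m\ge2$ with $T\subseteq\{2,\ldots,m\}$. Let $P=\operatorname{Cyc}(g)$, where $g_t=1$ for $t\in T$ and $g_t=0$ otherwise. We apply Theorem 9.

If $k$ is a proper divisor of $t\in T$, then the gap of degree $t$ is not a sum of points of degree $k$, so $k\notin S(P)$. Otherwise there are no gaps in the degrees $2k,3k,\ldots$. All points of these degrees are then sums of points of degree $1$, and so $k\in S(P)$. $\square$

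**Theorem 15.** *Let $U\subseteq\{1,\ldots,m\}$. There is a lattice polytope $P$ with $S(P)\cap\{1,\ldots,m\}=U$ if and only if $U$ contains all multiples of its elements that are at most $m$. The polytope can be chosen very ample.*

*Proof.* The condition is necessary by Lemma 5. Conversely, let $p>m$ be a prime, and apply Proposition 14 to
$$T=\{np: 1\le n\le m,\ n\notin U\}.$$
An integer $k\le m$ is a proper divisor of $np$ if and only if it divides $n$. So for $k\le m$ we have $k\notin S(P)$ if and only if $k$ divides some $n\le m$ outside $U$. By the condition on $U$, this is equivalent to $k\notin U$. $\square$

Thus the IDP of finitely many dilates implies the IDP of no other dilates than their multiples, if the dimension is unrestricted. For infinitely many dilates the situation is different.

**Theorem 16.** *Let $S$ be a set of positive integers with $2\in S$. There is a lattice polytope $P$ with $S(P)=S$ if and only if both of the following conditions hold.*

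1. *The set $S$ is cofinite and closed under taking multiples.*
2. *Let $r$ be the least odd element of $S$. For every $n>r$ with $n\notin S$ there is a prime $p$ such that no proper divisor of $np$ lies in $S$.*

*Proof.* Suppose that $S=S(P)$. Condition (1) holds by Lemma 5. In particular all even numbers are in $S$.

Let $n>r$ with $n\notin S$, so that $n$ is odd. Among the points whose degree is a positive multiple of $n$ and which are not sums of points of degree $n$, choose $z$ of least degree $t$. Then $t\ge2n$. By minimality, $z$ has no summand of degree $n$.

*Claim: $z$ has no summand of even degree at least $2n$.*

Suppose that $x$ is such a summand. As $2\in S$, the point $x$ is a sum of at least $n$ points of degree $2$. The sum of $r$ of them has degree $2r$. As $r\in S$, this sum can be rewritten as $y+y'$ with $y$ and $y'$ of degree $r$. At least $n-r$ points of degree $2$ remain. Adding $(n-r)/2$ of them to $y$ gives a summand of $x$, and hence of $z$, of degree $n$. This contradiction proves the claim.

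Since $z$ is a summand of itself, the claim shows that $t$ is odd. Hence $t\ge3n$. Suppose that some $k\in S$ is a proper divisor of $t$. Then $z$ is a sum of $t/k$ points of degree $k$, where $t/k$ is odd and at least $3$. Omitting one of them leaves a summand of even degree
$$t-k\ge\tfrac23t\ge2n,$$
contrary to the claim. So no proper divisor of $t$ lies in $S$.

Let $p$ be a prime factor of $t/n$. Every proper divisor of $np$ is a proper divisor of $t$. This proves (2).

Conversely, suppose that (1) and (2) hold. If $r=1$, then $S$ contains all positive integers and we may take any lattice polygon. So let $r\ge3$.

For each of the finitely many $n>r$ with $n\notin S$, choose a prime $p_n$ as in (2). Let $Q$ be the polytope that Proposition 14 assigns to the set of all $np_n$. With the simplex of Lemma 8, set
$$P=Q\times\Delta_{r-2}.$$
By Lemma 5 (2), $k\notin S(P)$ if and only if $k$ is an odd number less than $r$ or $k$ is a proper divisor of some $np_n$.

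Numbers of the first kind are outside $S$ by the definition of $r$. Numbers of the second kind are outside $S$ by the choice of $p_n$. On the other hand, every $k\notin S$ is odd and different from $r$. So it is of the first kind if $k<r$, and it is a proper divisor of $kp_k$ if $k>r$. Thus $S(P)=S$. $\square$

**Corollary 17.** *Let $n>1$ be odd. There is a lattice polytope $P$ for which $kP$ fails the IDP exactly when $k$ divides $n$ if and only if $n$ is a prime power. In particular, not every cofinite set that is closed under taking multiples has the form $S(P)$.*

*Proof.* If $n=p^a$ with $p$ prime, apply Proposition 14 to $T=\{p^{a+1}\}$.

Now suppose that $n$ is not a prime power, and let $S$ be the set of positive integers that do not divide $n$. Then $2\in S$. Since $n\ge15$, the odd number $n-2$ is in $S$, and so $n>r$.

Let $p$ be any prime, and let $p^a$, with $a\ge0$, be the largest power of $p$ that divides $n$. Then $p^{a+1}$ lies in $S$ and divides $np$. It is a proper divisor of $np$ because $n\ne p^a$. Hence condition (2) of Theorem 16 fails for $n$. $\square$
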